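\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title[A short proof of a converse to the Erd\H{o}s--Fuchs theorem]
{A short proof of the Yang--Zhao converse to the Erd\H{o}s--Fuchs theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zhao constructed a set $A\subseteq\N$ for which the number of pairs
$(a,b)\in A^2$ with $a+b\le N$ is
\[
 \frac{\pi}{4}N+O\!\left(N^{1/4}\sqrt{\log N}\right).
\]
We give a short proof of their theorem, using Dirichlet's hyperbola method to
reduce it to a sum of independent, uniformly bounded random variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\ldots\}$. Given $A\subseteq\N$, put
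\[
 R_A(N)=\#\{(a,b)\in A\times A:a+b\le N\}.
\]

By a theorem of Erd\H{o}s and Fuchs \cite{EF}, no set $A$ satisfies
$R_A(N)=cN+o(N^{1/4}(\log N)^{-1/2})$ with $c>0$. Jurkat (unpublished) and
Montgomery and Vaughan \cite{MV} excluded even an error $o(N^{1/4})$.

Ruzsa \cite{Ruzsa} showed by a random construction that the error can be
$O(N^{1/4}\log N)$. The best bound we know of is the following one, and the aim
of this note is to simplify its proof.

\begin{theorem}[Yang and Zhao \cite{YZ}]\label{thm:main}
Some infinite set $A\subseteq\N$ satisfies, for $N\ge2$,
\begin{equation}\label{eq:main}
 R_A(N)=\frac{\pi}{4}N+O\!\left(N^{1/4}\sqrt{\log N}\right).
\end{equation}
\end{theorem}

We use the same set as \cite{YZ}. Taking a random point in each unit interval
and rounding its square is Ruzsa's idea, and choosing the points in symmetric
pairs is the idea of Yang and Zhao. To analyse the resulting count, they compute
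its expectation, bound the influence of each pair by second derivatives and an
endpoint estimate, sum the squares of these bounds, and apply McDiarmid's
inequality.

None of these steps is needed here. We split the quarter disc as in Dirichlet's
hyperbola method, the classical way to express the error in the circle problem
by the sawtooth function (see \cite{Kratzel}). This gives an exact formula for
the error (Lemma~\ref{lem:identity}), whose main parts are an integral and a
sum. The integral is always $O(N^{1/4})$. Once the pairs up to $\sqrt{N/2}$ are
fixed, the sum consists of $O(\sqrt N)$ independent terms of size at most $4$,
and Hoeffding's inequality finishes the proof.

For $k$-fold sums, Dai and Pan \cite{DP} extended Ruzsa's theorem by applying
Hoeffding's inequality to independent families of boundary cells. Guo and Yan
\cite{GY} improved their bound for $k\ge3$ using the paired points. They too
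isolate a part of the error that is small for every choice of the points. They
bound it by second derivatives, and treat the rest by the Hoeffding
decomposition and martingale moments.

\section{Preliminaries}

We need Hoeffding's inequality \cite[Theorem 2]{Hoeffding} only for variables
with a common bound.

\begin{lemma}[Hoeffding's inequality]\label{lem:H}
If $Y_1,\ldots,Y_n$ are independent real random variables of mean zero with
$|Y_k|\le b$, then
\[
 \Prob(|Y_1+\cdots+Y_n|>t)\le2\exp\!\left(-\frac{t^2}{2nb^2}\right)
 \qquad(t>0).
\]
\end{lemma}

As in \cite{YZ}, draw $U_0,U_1,\ldots$ independently and uniformly from
$(0,1)$, and put
\[
 x_{2k}=2k+U_k,\qquad x_{2k+1}=2k+2-U_k,
\]
so that $x_j$ has the uniform distribution on $(j,j+1)$. Let
\[
 S(N)=\#\{(i,j)\in\N^2:x_i^2+x_j^2\le N\}.
\]
For $t\ge0$, the counting function of the points and their sawtooth function are
\[
 C(t)=\#\{j:x_j\le t\},\qquad \psi(t)=C(t)-t.
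\]

\begin{lemma}\label{lem:psi}
For every choice of the points, $|\psi|\le1$, and the integral of $\psi$ over
any bounded interval in $[0,\infty)$ has absolute value at most $2$.
\end{lemma}

\begin{proof}
The first claim holds because $C(t)$ is $\lfloor t\rfloor$ or
$\lfloor t\rfloor+1$. Next,
\[
 \int_{2k}^{2k+2}C(t)\,dt=4k+(2-U_k)+U_k=\int_{2k}^{2k+2}t\,dt,
\]
so $\psi$ has integral zero between any two even integers. The second claim
follows, since each endpoint of the interval is within $1$ of an even integer.
\end{proof}

\section{Sawtooth estimates}

For an integer $N\ge2$, put
\[
 r=\sqrt N,\qquad s=\sqrt{N/2},\qquad f(x)=\sqrt{N-x^2}\quad(0\le x\le r).
\]
The function $f$ is decreasing, is its own inverse, and fixes $s$. Define
\begin{align*}
 I(N)&=\int_0^r\psi(f(x))\,dx,\\
 W(N)&=\sum_{s<x_j\le r}\psi(f(x_j))-\int_s^r\psi(f(x))\,dx.
\end{align*}
Both lemmas of this section hold for every choice of the points.

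\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{eq:identity}
 S(N)=\frac{\pi}{4}N+\psi(s)^2+2I(N)+2W(N).
\end{equation}
\end{lemma}

\begin{proof}
The quarter disc $\{x,y\ge0:x^2+y^2\le N\}$ contains the square $[0,s]^2$ and
has no point with both coordinates greater than $s$. By symmetry, therefore,
\begin{equation}\label{eq:hyperbola}
 \frac{\pi}{4}N=2\int_0^sf(x)\,dx-s^2,\qquad
 S(N)=C(s)^2+2\sum_{s<x_j\le r}C(f(x_j)).
\end{equation}
For $s<x_j\le r$, the number $f(x_j)$ is the length of
$\{x\in[0,s]:x_j\le f(x)\}$. Summing over these $j$ gives
\[
 \sum_{s<x_j\le r}f(x_j)=\int_0^s\bigl(C(f(x))-C(s)\bigr)\,dx.
\]
Write $C\circ f=f+\psi\circ f$ here and in \eqref{eq:hyperbola}. We obtain
\begin{align*}
 S(N)={}&C(s)^2-2sC(s)+2\int_0^sf(x)\,dx\\
 &+2\int_0^s\psi(f(x))\,dx+2\sum_{s<x_j\le r}\psi(f(x_j)).
\end{align*}
Since $C(s)^2-2sC(s)=\psi(s)^2-s^2$, the first line on the right equals
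$\frac{\pi}{4}N+\psi(s)^2$. The second line equals $2I(N)+2W(N)$.
\end{proof}

\begin{lemma}\label{lem:integral}
We have $|I(N)|\le4N^{1/4}$.
\end{lemma}

\begin{proof}
The substitution $x=f(t)$ gives
\[
 I(N)=\int_0^r\psi(t)w(t)\,dt,\qquad w(t)=-f'(t)=\frac{t}{\sqrt{r^2-t^2}}.
\]
The weight $w$ is nonnegative and increasing. By the second mean value theorem,
the integral over $[0,r-1]$ equals $w(r-1)\int_\xi^{r-1}\psi(t)\,dt$ for some
$\xi\in[0,r-1]$. Hence Lemma~\ref{lem:psi} yields
\[
 |I(N)|\le2w(r-1)+\int_{r-1}^rw(t)\,dt
 =\frac{2(r-1)}{\sqrt{2r-1}}+\sqrt{2r-1}\le4\sqrt r.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:tail}
For every integer $N\ge2$,
\[
 \Prob\!\left(|W(N)|>4+6N^{1/4}\sqrt{\log N}\right)\le\frac{2}{N^2}.
\]
\end{lemma}

\begin{proof}
Let $h=\psi\circ f$ on $(s,r]$ and $h=0$ elsewhere. With
$m=\lfloor s/2\rfloor$, we have
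\[
 W(N)=\sum_{m\le k<r/2}Y_k,\qquad
 Y_k=h(x_{2k})+h(x_{2k+1})-\int_{2k}^{2k+2}h(x)\,dx,
\]
and $|Y_k|\le4$ because $|h|\le1$.

Condition on $U_0,\ldots,U_m$. Since $s<2m+2$, this determines $\psi$ on
$[0,s]$. As $f$ maps $(s,r]$ into $[0,s]$, it also determines the whole
function $h$. For $k>m$, the variable $Y_k$ is now a function of $U_k$ alone,
and it has mean zero because $x_j$ is uniform on $(j,j+1)$. Thus $W(N)-Y_m$ is
conditionally a sum of at most $r/2$ independent variables of mean zero, and
Lemma~\ref{lem:H} gives
\[
 \Prob\bigl(|W(N)|>4+t\bigm|U_0,\ldots,U_m\bigr)
 \le2\exp\!\left(-\frac{t^2}{16r}\right)\qquad(t>0).
\]
Take $t=6\sqrt{r\log N}$ and average over $U_0,\ldots,U_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sum_{N\ge3}2/N^2<1$, some choice of the points avoids the events of
Lemma~\ref{lem:tail} for all integers $N\ge3$. For this choice,
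Lemmas~\ref{lem:identity} and~\ref{lem:integral} give
\begin{equation}\label{eq:S}
 \left|S(N)-\frac{\pi}{4}N\right|\le9+8N^{1/4}+12N^{1/4}\sqrt{\log N}
 \qquad(N\ge3).
\end{equation}

It remains to round, as in \cite{Ruzsa,YZ}. The integers
$a_j=\lfloor x_j^2\rfloor$ are distinct, because $j^2\le a_j<(j+1)^2$. Let
$A=\{a_j:j\in\N\}$. From $0\le x_j^2-a_j<1$ we get
\[
 S(N)\le R_A(N)\le S(N+2),
\]
and \eqref{eq:main} follows from \eqref{eq:S}.
\end{proof}

\end{document}
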